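\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the anisotropic Michael-Simon inequality]{A short proof of the anisotropic Michael-Simon inequality near the area functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Michael-Simon inequality for anisotropies near the area functional, valid for rectifiable varifolds of any dimension and codimension. The first variation is tested on one vector field, built from envelopes of paraboloids lying above Brenier potentials. The constants are explicit and can be made independent of the codimension.
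\end{abstract}

\maketitle

\section{Introduction}

The classical proofs of the Michael-Simon inequality~\cite{All72,MS73} rest on the monotonicity formula, which anisotropic energies lack. Following ideas of Almgren, De Philippis and Pigati~\cite{DPP26} nevertheless obtained the inequality for $2$-varifolds in $\bR^3$ and integrands near the area. Firester and Tsiamis~\cite[Theorem 1.1]{FT26a} extended it to $2$-varifolds in $\bR^N$. Both arguments depend on a Kakeya-type inequality for planar vector fields. Firester and Tsiamis~\cite{FT26b} then reached every dimension through the solution of the vanishing mass conjecture by Gennaioli and Rindler~\cite{GR26}. Finally, De Philippis, Gennaioli, Pigati, and Rindler~\cite{DGPR26} treated all integrands satisfying the condition (AC1), by estimating entropy and Fisher information along the heat flow.

This note proves the theorem of~\cite{FT26a} by writing down a test vector field. The dimension of the varifold plays no role, so we leave it arbitrary. Below, $\omega_m$ is the volume of the unit ball of $\bR^m$, and $B_\Psi$ is the stress tensor recalled in Section~\ref{section:preliminaries}.

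\begin{theorem}\label{thm:main}
Given $2 \leq m < N$, set
\[
n := \binom{N}{m}, \qquad \ve_0 := \frac{1}{2mn}, \qquad C := 2n\, \omega_m^{-\frac1m}.
\]
Suppose that $\Psi \in C^1(\bG(N,m),(0,\infty))$ satisfies $\|B_\Psi(T) - T\| \leq \ve_0$ for all $T \in \bG(N,m)$. If $V = v(M,\theta)$ is a rectifiable $m$-varifold in $\bR^N$ for which $\|V\|(\bR^N)$ and $|\delta_\Psi V|(\bR^N)$ are finite, then
\begin{equation}\label{eqn:main}
\|V\|(\bR^N) \leq C \, \cH^m(M)^{\frac1m} \, |\delta_\Psi V|(\bR^N).
\end{equation}
If moreover $\Theta^m(\|V\|,x) \geq \theta_0 > 0$ for $\|V\|$-a.e.~$x$, then
\begin{equation}\label{eqn:main-density}
\|V\|(\bR^N)^{\frac{m-1}{m}} \leq C \, \theta_0^{-\frac1m} \, |\delta_\Psi V|(\bR^N).
\end{equation}
\end{theorem}

The case $m=2$ is~\cite[Theorem 1.1]{FT26a}. Apart from basic measure theory and linear algebra, the proof uses only the Brenier map from a bounded open set to a ball, together with its Jacobian equation.

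\begin{remark}
A variant of the last step, given in Section~\ref{section:codimension}, removes the dependence of the constants on $N$. For surfaces one may take $\ve_0 = \frac{1}{20}$ and $C=4$ in every codimension. On the other hand, we do not recover the results of~\cite{FT26b,DGPR26} for integrands far from the area.
\end{remark}

\subsection{Strategy of the proof}

We look for a vector field $X$ of size $\cH^m(M)^{1/m}$ whose tangential divergence is non-negative everywhere and at least $1$ on most of $M$. A natural candidate comes from projecting $M$ to an $m$-plane and transporting the image to a ball by the gradient of a convex function $v$. Passing from the area to $\Psi$, however, creates an error of order $\ve_0 |DX|$, and there is no upper bound for $D^2 v$.

We remove this obstacle in Section~\ref{section:convex} by replacing $v$ with the infimum $u$ of all paraboloids with Hessian $I$ that lie above $v$. Then $0 \leq D^2 u \leq I$, and the Lipschitz constant does not increase. A lower bound on the Hessian survives as well. Where $u=v$, we have $D^2u \geq D^2 v$. Where $u>v$, the function $u$ agrees with a paraboloid along a segment, so $D^2u$ has the eigenvalue $1$. In Section~\ref{section:proof} we add up the gradients of these functions over the coordinate $m$-planes, and the theorem follows.

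Several of these ideas are borrowed. Projecting to $m$-planes and using the smallest eigenvalue of the projected stress follows~\cite{DPP26,FT26a}, and Lemma~\ref{lemma:cauchy-binet} is a discrete form of a computation in~\cite[\S 2]{FT26b}. Transport to a ball goes back to Gromov's proof of the isoperimetric inequality. Castillon~\cite{Cas10} combined it with projections to treat submanifolds in the isotropic case; see also Brendle and Eichmair~\cite{BE23}. Serre~\cite{Ser18} tested positive semidefinite tensors against Brenier maps, a device that we also recall seeing attributed to Alberti. The passage from $v$ to $u$ is a sup-inf convolution in the sense of Lasry and Lions~\cite{LL86}, and the two cases above are the usual alternative for convex envelopes in the Alexandrov-Bakelman-Pucci method. Our contribution is to use this envelope to absorb the anisotropic error. Remark~\ref{rmk:laczkovich} points to related work on Lipschitz maps.

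\section{Preliminaries}\label{section:preliminaries}

For matrices, we write $\la A,B \rg = \tr(A^tB)$ and $|A| = \la A,A\rg^{1/2}$, while $\|A\|$ is the operator norm. A plane $T \in \bG(N,m)$ is regarded as the orthogonal projection onto it. Thus $T = EE^t$, where the columns of $E \in \bR^{N \times m}$ form an orthonormal basis of the plane. A rectifiable varifold $V = v(M,\theta)$ has weight $\|V\| = \theta \, \cH^m|_M$, and $\Theta^m(\|V\|,\cdot) = \theta$ holds $\|V\|$-a.e. Its anisotropic first variation is
\[
[\delta_\Psi V](X) = \int \la B_\Psi(T), DX(x) \rg \, dV(x,T), \qquad X \in C^1_c(\bR^N;\bR^N),
\]
where $B_\Psi(T) = \Psi(T) T + T^\perp \bigl( D\Psi(T) + D\Psi(T)^t \bigr) T$; see~\cite[Lemma A.2]{DDG18}.

If $|\delta_\Psi V|(\bR^N)$ is finite, the Riesz theorem provides a Borel unit vector field $\eta$ such that
\begin{equation}\label{eqn:first-variation}
\int \la B_\Psi(T), DX(x) \rg \, dV(x,T) = \int \la X, \eta \rg \, d|\delta_\Psi V|.
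\end{equation}
If $\|V\|(\bR^N)$ is also finite, then~\eqref{eqn:first-variation} holds for every $C^1$ field $X$ with $X$ and $DX$ bounded. To see this, apply it to $\chi(x/R) X(x)$, where $\chi \in C_c^\infty(\bR^N)$ equals $1$ near the origin, and use dominated convergence as $R \to \infty$.

\subsection{Some linear algebra}

Let $H$ be a symmetric positive semidefinite matrix, with eigenvalues $h_i$ and orthonormal eigenvectors $e_i$. Since $\la A, H \rg = \sum_i h_i \la A e_i, e_i \rg$, we have
\begin{equation}\label{eqn:trace}
|\la A, H \rg| \leq \|A\| \tr H \quad \text{for all } A, \qquad \la A, H \rg \geq \lambda_{\min}(A) \tr H \quad \text{for symmetric } A.
\end{equation}
Let $\pi_1, \dots, \pi_n : \bR^N \to \bR^m$ be the $n = \binom Nm$ coordinate projections.

\begin{lemma}\label{lemma:cauchy-binet}
For every $T \in \bG(N,m)$, the numbers $\lambda_{\min}(\pi_j T \pi_j^t)$, $1 \leq j \leq n$, are non-negative and their sum is at least $1$.
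\end{lemma}
\begin{proof}
The eigenvalues of $\pi_j T \pi_j^t$ lie in $[0,1]$, so the smallest one is at least their product. Writing $T = EE^t$, this product is $\det(\pi_j E)^2$. By the Cauchy-Binet formula, $\sum_j \det(\pi_j E)^2 = \det(E^tE) = 1$.
\end{proof}

\subsection{A tool from optimal transportation}

By Alexandrov's theorem, a convex function $v : \bR^m \to \bR$ has a second-order Taylor expansion at almost every point. We denote the Hessian in this expansion by $D^2 v$.

\begin{theorem}[Brenier~\cite{Bre91}, McCann~\cite{McC97}]\label{thm:brenier}
Let $U \subset \bR^m$ be a bounded open set with $\cL^m(U) = \omega_m \rho^m > 0$. Then there is a convex, $\rho$-Lipschitz function $v : \bR^m \to \bR$ such that $\det D^2 v = 1$ a.e.~in $U$.
\end{theorem}

Here $\nabla v$ is the Brenier map between the Lebesgue measures on $U$ and on the ball $B_\rho$, and $\det D^2 v = 1$ is its Jacobian equation; see~\cite[Theorems 2.12 and 4.8]{Vil03}. To make the potential $\rho$-Lipschitz on all of $\bR^m$, one replaces it by the supremum of its affine minorants with slope in $\overline{B_\rho}$, which does not change it on $U$.

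\section{A convex function with bounded Hessian}\label{section:convex}

The following construction is the main step of the proof.

\begin{proposition}\label{prop:convex}
Let $F \subset \bR^m$ be compact, and let $r>0$ satisfy $\cL^m(F) < \omega_m r^m$. Then there is a function $\varphi \in C^\infty(\bR^m)$ with
\[
|\nabla \varphi| \leq r \quad \text{and} \quad 0 \leq D^2 \varphi \leq I \quad \text{on } \bR^m, \qquad \Delta \varphi \geq 1 \quad \text{on } F.
\]
\end{proposition}
\begin{proof}
Choose a bounded open set $U \supset F$ with $0 < \cL^m(U) \leq \omega_m r^m$. Theorem~\ref{thm:brenier} gives a convex, $r$-Lipschitz function $v$ with $\det D^2 v = 1$ a.e.~in $U$.

\smallskip
\noindent\emph{Step 1: the envelope.} Define
\[
w(y) := \max_{h \in \bR^m} \bigl\{ v(y+h) - \tfrac12 |h|^2 \bigr\}, \qquad u(x) := \min_{h \in \bR^m} \bigl\{ w(x+h) + \tfrac12 |h|^2 \bigr\}.
\]
The maximum is attained because $v$ grows at most linearly. As a maximum of convex, $r$-Lipschitz functions, $w$ is convex and $r$-Lipschitz. In the same way, the minimum is attained and $u$ is $r$-Lipschitz. Also, $u$ is convex, because the expression being minimized is jointly convex in $(x,h)$.

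Consider the paraboloids $Q_y(x) := w(y) + \frac12 |x-y|^2$. The definition of $w$ says that $Q_y \geq v$, with equality at some point. The definition of $u$ says that $u = \min_y Q_y$. Hence
\begin{equation}\label{eqn:sandwich}
v \leq u \leq Q_y \qquad \text{for every } y \in \bR^m.
\end{equation}
Furthermore, $u - \frac12|x|^2$ is a minimum of affine functions, so it is concave. Therefore $0 \leq D^2 u \leq I$ in the sense of distributions. In particular, $\nabla u$ is Lipschitz, so it is differentiable a.e.~and its pointwise derivative represents the distributional Hessian.

\smallskip
\noindent\emph{Step 2: the lower bound.} We claim that $D^2u(x)$ has an eigenvalue at least $1$ for a.e.~$x \in U$. It suffices to consider points $x$ at which $\nabla u$ is differentiable and $v$ has a second-order expansion with $\det D^2 v(x) = 1$.

Suppose that $u(x) = v(x)$. Then $u-v$ has a minimum at $x$, so $D^2 u(x) \geq D^2 v(x)$. The matrix $D^2v(x) \geq 0$ has determinant $1$, and thus has an eigenvalue at least $1$. So does $D^2u(x)$.

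Suppose instead that $u(x) > v(x)$. Choose $y$ with $Q_y(x) = u(x)$, and then $z$ with $Q_y(z) = v(z)$. Necessarily $z \neq x$. By~\eqref{eqn:sandwich}, the function $Q_y - u$ is non-negative and vanishes at $z$ as well as at $x$. It is convex, since $D^2 u \leq I$, so it vanishes on the segment from $x$ to $z$. Its Taylor expansion at $x$ in the direction $e = \frac{z-x}{|z-x|}$ now gives $\la D^2u(x) e, e \rg = 1$. This proves the claim.

Since $D^2 u \geq 0$, it follows that $\Delta u \geq 1$ a.e.~in $U$. Let $\varphi$ be the convolution of $u$ with a non-negative mollifier supported in a ball about the origin of radius less than $\operatorname{dist}(F, \bR^m \setminus U)$. Averaging the bounds for $u$ gives the three bounds for $\varphi$.
\end{proof}

\begin{remark}\label{rmk:laczkovich}
The map $x \mapsto x - \nabla u(x)$ is $1$-Lipschitz, moves points by at most $r$, and has zero Jacobian a.e.~in $U$. Maps of this kind arise in Laczkovich's problem of mapping a set of positive measure onto a cube; see Alberti, Cs\"ornyei, and Preiss~\cite{ACP05} for the planar case. A solution of that problem was recently announced by G\'asp\'ar~\cite{Gas26}. We have not been able to compare the two constructions, and we claim no priority over that work for Proposition~\ref{prop:convex}.
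\end{remark}

\section{Proof of the main theorem}\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K \subset M$ be compact, and let $r>0$ satisfy $\cL^m(\pi_j K) < \omega_m r^m$ for all $j$. Let $\varphi_j$ be the function given by Proposition~\ref{prop:convex} for $F = \pi_j K$, and define
\[
X(x) := \sum_{j=1}^n \pi_j^t \, \nabla \varphi_j(\pi_j x), \qquad \text{so that} \qquad DX(x) = \sum_{j=1}^n \pi_j^t \, D^2 \varphi_j(\pi_j x) \, \pi_j.
\]
Then $|X| \leq nr$, and $DX$ is symmetric and positive semidefinite with $\tr DX \leq mn$. For all $x \in \bR^N$ and $T \in \bG(N,m)$, the inequalities~\eqref{eqn:trace} and Lemma~\ref{lemma:cauchy-binet} give
\begin{gather*}
\la T, DX(x) \rg = \sum_{j=1}^n \la \pi_j T \pi_j^t, D^2 \varphi_j(\pi_j x) \rg \geq \sum_{j=1}^n \lambda_{\min}(\pi_j T \pi_j^t) \, \Delta \varphi_j(\pi_j x) \geq \mathbf{1}_K(x), \\
|\la B_\Psi(T) - T, DX(x) \rg| \leq \ve_0 \, mn = \tfrac12.
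\end{gather*}
Thus $\la B_\Psi(T), DX(x) \rg \geq \mathbf{1}_K(x) - \frac12$. Inserting $X$ in~\eqref{eqn:first-variation}, we obtain
\begin{equation}\label{eqn:tested}
\|V\|(K) - \tfrac12 \|V\|(\bR^N) \leq n r \, |\delta_\Psi V|(\bR^N).
\end{equation}
By inner regularity, the supremum of the left-hand side over $K$ is $\frac12 \|V\|(\bR^N)$.

Suppose that $\cH^m(M) < \infty$. Since $\pi_j$ is $1$-Lipschitz, $\cL^m(\pi_j K) \leq \cH^m(M)$. Hence every $r > (\cH^m(M)/\omega_m)^{1/m}$ is admissible for every $K$. Taking the supremum over $K$ and then the infimum over $r$ proves~\eqref{eqn:main}. If $\cH^m(M) = \infty$, the only case to consider is $\delta_\Psi V = 0$, and then~\eqref{eqn:tested} forces $V=0$.

Finally, under the density bound we may replace $M$ by $M \cap \{\theta \geq \theta_0\}$ without changing $V$. Then $\cH^m(M) \leq \theta_0^{-1} \|V\|(\bR^N)$, and~\eqref{eqn:main} implies~\eqref{eqn:main-density}.
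\end{proof}

\subsection{Constants independent of the codimension}\label{section:codimension}

The proof of Theorem~\ref{thm:main} is complete. As a supplement, we show that the constants improve when a random linear map takes the place of the coordinate projections.

\begin{proposition}\label{prop:codimension}
Theorem~\ref{thm:main} also holds with constants $\ve_0>0$ and $C<\infty$ that depend only on $m$. For $m=2$, it holds with $\ve_0 = \frac1{20}$ and $C = 4$.
\end{proposition}
\begin{proof}
Put $R := B_\Psi(T) - T$. The formula for $B_\Psi$ shows that $R = RT$, and so $|R| \leq \ve_0 |T| = \ve_0 \sqrt m$. Fix a compact set $K \subset M$ with $\cH^m(K) < \infty$. For $L \in \bR^{m \times N}$, let $r_L := (\cL^m(LK)/\omega_m)^{1/m}$, which is upper semicontinuous in $L$. Given $r > r_L$, apply Proposition~\ref{prop:convex} to $F = LK$, and set $X(x) := L^t \nabla \varphi(Lx)$ and $H := D^2\varphi(Lx)$. Then $\la X, \eta \rg \leq r |L\eta|$ and
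\[
\la B_\Psi(T), DX(x) \rg = \la LTL^t, H \rg + \la LR, HLT \rg \geq \mathbf{1}_K(x) \, \lambda_{\min}(LTL^t) - |LR| \, |LT|.
\]
Using~\eqref{eqn:first-variation} and letting $r \downarrow r_L$, we find
\begin{equation}\label{eqn:random}
\int \bigl[ \mathbf{1}_K(x) \, \lambda_{\min}(LTL^t) - |LR| \, |LT| \bigr] \, dV(x,T) \leq \int r_L \, |L \eta| \, d|\delta_\Psi V|.
\end{equation}

Now let $L \in \bR^{m \times N}$ and $G \in \bR^{m \times m}$ have independent standard Gaussian entries, and set
\[
a_m := \bE \, \lambda_{\min}(GG^t) > 0, \qquad b_m := \bigl( \omega_m^{-1} \, \bE |\det G| \bigr)^{\frac1m}.
\]
For $T = EE^t$, the matrix $LE$ has the law of $G$. Hence $\bE \, \lambda_{\min}(LTL^t) = a_m$. The Jacobian of $L$ on $T$ is $|\det (LE)|$, so the area formula on $K$ gives $\bE \, r_L^m \leq b_m^m \, \cH^m(K)$. Also, $\bE |LA|^2 = m|A|^2$ for every fixed matrix or vector $A$. Since $m \geq 2$, H\"older's inequality yields
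\[
\bE \bigl[ |LR| \, |LT| \bigr] \leq m^2 \ve_0, \qquad \bE \bigl[ r_L |L\eta| \bigr] \leq \sqrt m \, b_m \, \cH^m(K)^{\frac1m}.
\]
Taking expectations in~\eqref{eqn:random}, we arrive at
\[
a_m \|V\|(K) - m^2 \ve_0 \|V\|(\bR^N) \leq \sqrt m \, b_m \, \cH^m(K)^{\frac1m} \, |\delta_\Psi V|(\bR^N).
\]
The sets $M \cap \{\theta > 1/k\}$ have finite $\cH^m$-measure, so $\|V\|(K)$ can be taken arbitrarily close to $\|V\|(\bR^N)$. As before, \eqref{eqn:main} and~\eqref{eqn:main-density} follow, for any $\ve_0 < a_m/m^2$ and with $C = \sqrt m \, b_m / (a_m - m^2 \ve_0)$.

For $m=2$, write $G\zeta = p \zeta + q \bar\zeta$ in complex notation. Then $|p|^2$ and $|q|^2$ are independent exponential variables of mean $1$, and $\bE|p| = \bE|q| = \frac{\sqrt\pi}{2}$. Consequently,
\[
a_2 = \bE \, (|p| - |q|)^2 = 2 - \tfrac{\pi}{2} > \tfrac25, \qquad \bE |\det G| = \bE \, \bigl| |p|^2 - |q|^2 \bigr| = 1.
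\]
Thus $\sqrt2 \, b_2 = \sqrt{2/\pi} < \frac45$, and the choice $\ve_0 = \frac1{20}$ gives $C < 4$.
\end{proof}

\end{document}
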